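\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Gram}{Gram}

\title{Lovelock's Theorem without the Conservation Law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a consistent, generally covariant second order field equation for a metric is equivalent to a variational one. In every dimension $n\ge4$, near a regular solution of constant curvature, it is a Lovelock equation multiplied by an invertible matrix. Lovelock's theorem assumes that the equation is identically divergence-free. We assume only that it has no hidden constraints of third order. This holds for formally integrable systems, and for equations whose divergence vanishes only on shell, as in the ``third way'' of three-dimensional gravity. For equations of the latter kind in dimension four, no solution of constant curvature has to be assumed. At order four the conclusion fails in every dimension $n\ge4$.
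\end{abstract}

\section{Introduction}

We show that a generally covariant second order equation for a metric which is free of hidden constraints is equivalent to an Euler--Lagrange equation, and in fact to one of Lovelock's. We begin with the physical background and with what is already known.

The usual justification of Einstein's equations asks for a symmetric tensor $E^{ab}$, built naturally from the metric and its first two derivatives, such that $\nabla_aE^{ab}=0$ for every metric. Lovelock \cite{Lov} found all such tensors, and all of them are variational. The divergence condition is imposed for consistency. There are as many equations as unknowns, but $n$ unknowns can be removed by a choice of coordinates, so $n$ identities between the equations are needed.

This argument does not tell us what the identities are. Minimal massive gravity \cite{MMG}, a third order equation in dimension three, satisfies only an identity of the form
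\begin{equation}\label{third}
\nabla_aE^{ab}=N^b{}_{cd}\,E^{cd},
\end{equation}
where $N$ depends on the curvature. Its divergence vanishes \emph{on shell}, that is, at the points where $E=0$, and it does not come from an action for the metric alone. Bergshoeff, Merbis, Routh and Townsend \cite{BMRT} called this the \emph{third way} to consistency. They noted that all known examples were three-dimensional and raised the question of higher dimensions. A second order example would be a theory of gravity which is missing from Lovelock's list.

The existing uniqueness theorems do not decide this question. The identical vanishing of the divergence is assumed by Takens \cite{Tak}, in the refinements of Lovelock's theorem in \cite{NN,Nav}, in the third order theorem of Anderson and Pohjanpelto \cite{AP}, and in the discussion of arbitrary order in \cite{DP}. A Lagrangian is assumed in the theorems on self-interacting spin two fields \cite{Wald,BDGH}, and in the recent classification of theories with second order traced equations \cite{Mur}. Consistency without a Lagrangian is formulated in general terms in \cite{KLS}. Further third way equations are known for gravity and gauge fields in dimension three \cite{OPT,AST} and for $p$-forms in higher dimensions \cite{BDT}. The closest negative result we know is that of Altas and Tekin \cite{AT}, who exclude deformations of minimal massive gravity by higher powers of the curvature in dimension three.

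Our approach shares some ingredients with Dafinger's treatment \cite{Daf} of Takens' problem for second order systems. There, symmetry and conservation are turned into one linear equation for the obstruction to being variational. Polynomial dependence on the second order coordinates is obtained from a result of Anderson and Duchamp \cite{AD}. The obstruction is then removed by a pointwise span condition and an induction over carefully chosen second order derivatives.

In our problem there is no conservation law to start from. We borrow that of a Lovelock tensor, restrict this tensor to the unknown equation, and treat the restriction as the obstruction. It satisfies a linear equation. Each derivative in a suitable curvature direction adds a plane to its kernel, and the derivatives vanish once these planes span the tangent space. Roughly, the result is the following (see Theorem \ref{main} for the exact statement).

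\begin{theorem}\label{rough}
Let $E^{ab}$ be a smooth natural symmetric tensor of second order, for metrics of any signature in dimension $n\ge4$. Assume:
\begin{enumerate}
\item The equation $E=0$ has a solution of constant curvature, at which it can be solved for the Ricci tensor.
\item The number of third derivatives of the metric which the equation leaves free does not drop at nearby values of the curvature.
\end{enumerate}
Then near this solution $E=M\cdot L$, where $M$ is an invertible matrix depending naturally on the curvature and $L$ is a Lovelock tensor.
\end{theorem}

This goes beyond the earlier theorems in the following respects.
\begin{itemize}
\item We assume neither a Lagrangian nor a conservation law. The second hypothesis follows from \eqref{third}, from more general first order identities, and from formal integrability.
\item We do not assume that $E$ is polynomial, analytic or parity invariant. The conclusion is an exact identity, and not one between formal power series.
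\item For analytic $E$ it is enough that the linearized equation has no spurious solutions at the level of $3$-jets.
\item In dimension four, and for equations satisfying \eqref{third}, the solution of constant curvature is not needed (Theorem \ref{four}).
\end{itemize}
So the third way gives no new regular second order equations in dimension four, and none near a regular solution of constant curvature in any higher dimension. At order four it does give new equations (Proposition \ref{example}). We do not settle order three.

Section 2 illustrates the problem, and Section 3 fixes notation and defines consistency. Section 4 contains the theorems and the main proof. Its algebraic step is carried out in Section 5, and the four-dimensional theorem is proved in Section 6. Section 7 discusses the limits of the results, and the Appendix verifies the fourth order example.

\section{A simple instructive example}

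Let $G$, $s$ and $W$ be the Einstein tensor, the scalar curvature and the Weyl tensor. For $\alpha\ne0$, neither of the tensors
\[
E_1=G+\alpha s\,g,\qquad E_2=G+\alpha|W|^2g
\]
is divergence-free, so Lovelock's theorem discards both. They behave very differently. Since $\tr G=(1-\frac n2)s$, the tensor $E_1$ is an invertible matrix times $G$, unless $\alpha=\frac{n-2}{2n}$. It describes Einstein's theory. On the other hand, the divergence of $E_2=0$ is $\nabla|W|^2=0$. This is a condition on third derivatives of the metric which is invisible at $W=0$, and hence in the linearization at flat space. It is a hidden constraint.

For Riemannian metrics in dimension four, one can see by hand that these are the only two kinds of behavior near flat space. Write the equation as $G=F(W)$ with $F(0)=0$. The Weyl tensor is a pair of symmetric endomorphisms $W^\pm$ of $\Lambda^\pm\cong\mathbb{R}^3$, and the trace-free part of $F(W)$ lies in $\Lambda^+\otimes\Lambda^-$. The half-turns of $\Lambda^+$ about three orthogonal eigenvectors of $W^+$ fix $W$, and they have no common fixed vector other than zero. Hence $F(W)=\psi(W)g$. The Bianchi identity now gives $\nabla\psi(W)=0$, which is a hidden constraint unless $\psi=0$.

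For $n\ge5$ this shortcut is lost. The tensor $W_{acde}W_b{}^{cde}$ already has a trace-free part, and there are many more such tensors in higher degree. The proof below is independent of this section and treats all degrees together.

\section{Preliminaries}

Let $V=\mathbb{R}^n$, $n\ge4$, carry a nondegenerate symmetric form $\eta=\langle\cdot,\cdot\rangle$, which we use to identify $V$ with its dual. We write $\cS=S^2V$, and $\Gram(v_1,\dots,v_r)=\det(\langle v_i,v_j\rangle)$. The divergence contraction is
\[
\dv:V\otimes\cS\to V,\qquad (\dv T)^b=T_a{}^{ab}.
\]

\paragraph{Curvature tensors.} Let $\cC$ be the space of algebraic curvature tensors and $G:\cC\to\cS$ the Einstein contraction. The map $G$ is onto, and its kernel is the space $\cW$ of Weyl tensors. Let $\pi:\cC\to\cW$ be the Weyl part. Let $\cC^1\subset V\otimes\cC$ consist of the tensors $S=(S_a)$ which satisfy the second Bianchi identity, and put $\cW^1=\cC^1\cap(V\otimes\cW)$. For a linear map $A$ on $\cC$ we write $A\circ S=(AS_a)$. We use the following standard facts \cite{Besse,Eps,FH}.

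\begin{enumerate}
\item[(F1)] Every pair $(R,S)\in\cC\times\cC^1$ is the value of $(\mathrm{Riem},\nabla\mathrm{Riem})$ at a point of some metric. For $F=\xi\wedge\eps$ write $F^2=F\otimes F$. The tensors $F^2$ span $\cC$, and the tensors $\xi\otimes F^2$ span $\cC^1$.
\item[(F2)] Over $\mathbb{C}$, the $\so(V)$-module $\cW$ is irreducible for $n\ge5$. For $n=4$ it is $\cW^+\oplus\cW^-$, and $\cW^+\otimes\cW^-$ is irreducible of dimension $25$. The modules $\cW$ and $\cS$ have no common irreducible summand.
\item[(F3)] Let $\cG$ be the variety of complex planes $\Pi=\operatorname{span}(\xi,\eps)$ on which $\eta$ vanishes identically. We call them \textbf{isotropic}. For $n\ge5$ it is smooth, projective and irreducible. For $n=4$ it has two components, the rulings of the null quadric, and distinct planes of the same ruling are complementary. The tensors $(\xi\wedge\eps)^2$ with $\Pi\in\cG$ form the orbits of the highest weight vectors, so they span $\cW\otimes\mathbb{C}$. For $n=4$ the two rulings give $\cW^+$ and $\cW^-$.
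\end{enumerate}

\paragraph{Natural equations.} A smooth map $Y$ between open subsets of $\so(V)$-modules is \textbf{natural} if $dY_R(aR)=aY(R)$ for all $a\in\so(V)$. A natural symmetric tensor of second order is a natural map $E$ from an open subset of $\cC$ to $\cS$, evaluated on the curvature in an orthonormal frame \cite{Eps}. Terms containing the volume form are allowed. For every metric we have
\[
\nabla E=dE_R\circ S,\qquad R=\mathrm{Riem},\quad S=\nabla\mathrm{Riem}.
\]
We put $Z=\{R:E(R)=0\}$, and call $R\in Z$ \textbf{regular} if $dE_R$ is onto. Near a regular point, $Z$ is a manifold, and the vectors $aR$ are tangent to it. Some regularity is needed for our question to make sense: any $E$ can be multiplied by a scalar which vanishes on $Z$, and then \eqref{third} says nothing.

\paragraph{Lovelock tensors.} Let
\[
L_k(R)^a_b=4^{-k}\,\delta^{a\,c_1d_1\dots c_kd_k}_{b\,e_1f_1\dots e_kf_k}\,
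R^{e_1f_1}{}_{c_1d_1}\cdots R^{e_kf_k}{}_{c_kd_k}.
\]
Then $L_0=\eta$, $L_1=-G$, and $L_k=0$ for $2k\ge n$. A \textbf{Lovelock tensor} is a linear combination $L$ of the $L_k$ with constant coefficients. It is an Euler--Lagrange expression \cite{Lov}, and the second Bianchi identity gives
\begin{equation}\label{bianchi}
\dv(dL_R\circ S)=0\qquad\text{for all }R\in\cC,\ S\in\cC^1 .
\end{equation}
If $R_0$ has constant curvature, then $L_k(R-R_0)$ is again a Lovelock tensor, since a trace of a generalized Kronecker symbol is a multiple of a smaller one.

We denote a homogeneous polynomial and its symmetric multilinear form by the same letter. For $F_i=\xi_i\wedge\eps_i$ and $y\in V$, the definition gives
\begin{equation}\label{gram}
L_k(F_1^2,\dots,F_k^2)(y,y)=\Gram(\xi_1,\eps_1,\dots,\xi_k,\eps_k,y).
\end{equation}
Testing on such tensors, and this form of the Lovelock terms, are familiar from graviton amplitudes; see for example \cite{Amp}.

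\paragraph{Consistency.} For $R\in Z$ let
\[
\cP_R=\{S\in\cC^1:\ dE_R\circ S=0\}.
\]
The pairs $(R,S)$ with $R\in Z$ and $S\in\cP_R$ are the solutions of the \textbf{prolonged equation} $E=0$, $\nabla E=0$ at a point.

\begin{definition}
The equation $E=0$ is \textbf{consistent near} a regular point $R_0\in Z$ if $\dim\cP_R$ is constant for $R\in Z$ near $R_0$.
\end{definition}

This says that the first prolongation of the symbol has constant rank, which is part of the definition of formal integrability \cite{Gol}. The next proposition records the familiar fact that the Einstein tensor satisfies exactly $n$ first order identities.

\begin{proposition}\label{einstein}
The image of the map $\cC^1\to V\otimes\cS$, $S\mapsto G\circ S$, is the kernel of $\dv$. It has codimension $n$.
\end{proposition}

\noindent\emph{Proof.} By \eqref{bianchi} the image lies in the kernel of $\dv$, which has codimension $n$. A linear form on $V\otimes\cS$ can be written as $\xi\otimes e\mapsto\langle b(\xi),e\rangle$ with $b:V\to\cS$ linear. Suppose that it vanishes on the image. For non-null $\xi$ and for $\eps\perp\xi$, formula \eqref{gram} gives
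\[
G((\xi\wedge\eps)^2)=\langle\xi,\xi\rangle\big(\eps\otimes\eps-\langle\eps,\eps\rangle\,\eta|_{\xi^\perp}\big).
\]
These tensors span $S^2(\xi^\perp)$. So the polynomial $b(\xi)(y,y)$ vanishes whenever $\langle\xi,y\rangle=0$, and therefore equals $\langle\xi,y\rangle\langle z,y\rangle$ for some $z\in V$. Thus at most $n$ independent linear forms vanish on the image. \hfill$\square$

\section{The main result}

\begin{theorem}\label{main}
Let $n\ge4$, and let $E$ be a smooth natural symmetric tensor of second order. Suppose that $Z$ contains a regular point $R_0$ of constant curvature. The following are equivalent.
\begin{enumerate}
\item[(i)] The equation $E=0$ is consistent near $R_0$.
\item[(ii)] For every $R\in Z$ near $R_0$ there is a surjective linear map $B_R:V\otimes\cS\to V$ with $B_R(dE_R\circ S)=0$ for all $S\in\cC^1$.
\item[(iii)] Near $R_0$ we have $E(R)=M(R)L(R)$, where $L$ is a Lovelock tensor and $M$ is a natural map with values in the invertible endomorphisms of $\cS$.
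\end{enumerate}
If $E$ is real analytic, they are also equivalent to:
\begin{enumerate}
\item[(iv)] For every $(W,S)\in\cW\times\cW^1$ there are solutions $(R_j,S_j)$ of the prolonged equation and numbers $t_j\to0$ with $t_j^{-1}(R_j-R_0,S_j)\to(W,S)$.
\end{enumerate}
In the analytic case, $L$ vanishes on the whole connected component of the regular part of $Z$ which contains $R_0$.
\end{theorem}

An identity \eqref{third} gives (ii) with $B_R=\dv$. Condition (iv) says that every $3$-jet solving the linearized equation is a limit of rescaled $3$-jets solving the full equation. In dimension four we can say more about \eqref{third}.

\begin{theorem}\label{four}
Let $n=4$, and let $E$ be a smooth natural symmetric tensor of second order, defined on any open subset of $\cC$, such that all points of $Z$ are regular. Suppose that, for every metric, $\nabla_aE^{ab}$ vanishes at the points where $E$ does. Then every connected component of $Z$ is an open subset of $\{G(R)+\Lambda\eta=0\}$ for some constant $\Lambda$.
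\end{theorem}

Theorem \ref{four} is proved in Section 6.

\paragraph{Proof of Theorem \ref{main}.} There are six steps, and the results which are used later are boxed. Comparing two equations degree by degree, as we do in Step 4, is the usual procedure for consistent interactions \cite{Wald,KLS}.

\medskip\noindent\underline{Step 1 (the equation is a graph over the Weyl tensors):}
Since $aR_0=0$ for all $a\in\so(V)$, the linear map $dE_{R_0}$ is equivariant. By (F2) it vanishes on $\cW$. It is onto, so $dE_{R_0}=M_0G$ with $M_0$ invertible, and $\cP_{R_0}=\cW^1$.

By Proposition \ref{einstein}, the image of $S\mapsto dE_R\circ S$ has codimension $n$ at $R_0$, and hence at most $n$ nearby. Both (i) and (ii) say that this codimension equals $n$ on $Z$ near $R_0$, so they are equivalent. If (iii) holds, then $dE_R=M(R)\,dL_R$ on $Z$, and \eqref{bianchi} gives (ii) with $B_R(T)=\dv(M(R)^{-1}\circ T)$.

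By the implicit function theorem, $Z$ is parametrized near $R_0$ by a map $\rho$, defined near $0\in\cW$, with
\begin{equation}\label{graph}
\boxed{\pi\rho(W)=W,\qquad \rho(W)=R_0+W+O(|W|^2).}
\end{equation}
Here $|\cdot|$ is any norm. Every vector $v$ tangent to $Z$ at $\rho(W)$ satisfies $v=d\rho_W(\pi v)$. Taking $v=a\rho(W)$ shows that $\rho$ is natural.

If (i) holds, the spaces $\cP_{\rho(W)}$ are the kernels of a smooth family of linear maps of constant rank. They therefore have a smooth basis $S^\mu(W)$, and $S^\mu(0)$ is a basis of $\cW^1$. The pairs $\big(\rho(tW),\,t\sum c_\mu S^\mu(tW)\big)$ show that (i) implies (iv). It remains to deduce (iii) from (i), and from (iv) in the analytic case.

\medskip\noindent\underline{Step 2 (a linear equation for the obstruction):}
Let $L$ be any Lovelock tensor, and let $Y=L\circ\rho$ be its restriction to $Z$. The map $Y$ is natural. If $S\in\cP_{\rho(W)}$, then each $S_a$ is tangent to $Z$, so that $dY_W(\pi S_a)=dL_{\rho(W)}(S_a)$. Now \eqref{bianchi} gives
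\begin{equation}\label{linear}
\boxed{\dv(dY_W\circ\pi\circ S)=0\qquad\text{for all }S\in\cP_{\rho(W)}.}
\end{equation}
This takes the place of the equation of continuities and symmetries in \cite{Daf}. We have to choose $L$ so that $Y=0$.

\medskip\noindent\underline{Step 3 (the equation with frozen coefficients):}
Let $X:\cW\to\cS$ be a homogeneous polynomial of degree $k\ge2$ such that
\begin{equation}\label{frozen}
\dv(dX_W\circ S)=0\qquad\text{for all }W\in\cW,\ S\in\cW^1 .
\end{equation}
In Section 5 we prove
\begin{gather}
\boxed{X=0\quad\text{if }k\ge3\text{ and }2k\ge n,}\label{bound}\\
\boxed{X=c\,L_k|_{\cW}\quad\text{for a constant $c$, if $X$ is natural.}}\label{class}
\end{gather}
Naturality is not assumed in \eqref{bound}, and this matters in Step 5.

\medskip\noindent\underline{Step 4 (induction on the degree):}
Assume (iv). We construct Lovelock tensors
\[
L^{(k)}(R)=L_1(R-R_0)+\sum_{2\le j<k}c_jL_j(R-R_0)
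\]
such that $Y=L^{(k)}\circ\rho$ is $O(|W|^k)$. For $k=2$ this follows from \eqref{graph}, because $L_1$ vanishes on $\cW$.

Given $L^{(k)}$, let $X$ be the Taylor term of $Y$ of degree $k$. It is natural, and $dY_W=dX_W+O(|W|^k)$. Take $(W,S)$ and $(R_j,S_j)$ as in (iv). Then $R_j=\rho(\pi R_j)$ for large $j$, and $t_j^{-1}(\pi R_j,\pi\circ S_j)\to(W,S)$. By \eqref{linear},
\[
0=t_j^{-k}\dv(dY_{\pi R_j}\circ\pi\circ S_j)\longrightarrow\dv(dX_W\circ S).
\]
So $X$ satisfies \eqref{frozen}, and $X=c\,L_k|_\cW$ by \eqref{class}. By \eqref{graph} we have $L_k(\rho(W)-R_0)=L_k(W)+O(|W|^{k+1})$. The choice $c_k=-c$ completes the induction.

Since $L_j=0$ for $2j\ge n$, the sequence $L^{(k)}$ is eventually equal to a fixed Lovelock tensor $L$. For this tensor,
\begin{equation}\label{flat}
\boxed{\text{all derivatives of }Y=L\circ\rho\text{ vanish at }W=0.}
\end{equation}

\medskip\noindent\underline{Step 5 (the obstruction vanishes):}
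If $E$ is analytic, then so is $Y$, and $Y=0$ near $0$. Then $L$ also vanishes on the connected analytic manifold mentioned in the theorem.

If $E$ is only smooth, assume (i). Inserting the basis $S^\mu(W)$ into \eqref{linear} gives a linear system
\[
\sum_iA^i(W)\,\partial_iY=0
\]
with smooth matrix coefficients, where $\partial_i$ are the derivatives in linear coordinates on $\cW$. With the coefficients frozen at $W=0$, this system is \eqref{frozen}. Differentiating $n-1$ times, we find that
\begin{equation}\label{prol}
\sum_iA^i(W)\,\partial_i\partial^\alpha Y,\qquad|\alpha|=n-1,
\end{equation}
are linear combinations, with smooth coefficients, of the derivatives of $Y$ of order less than $n$.

Regard \eqref{prol} as a linear map applied to the tensor of $n$-th derivatives of $Y$. At $W=0$ its kernel consists of the homogeneous solutions of \eqref{frozen} of degree $n$, and so it is zero by \eqref{bound}. Hence the map has a smooth left inverse near $0$, and all $n$-th derivatives of $Y$ are linear combinations of lower ones. Along each ray from $0$, the derivatives of order less than $n$ thus satisfy a linear homogeneous system of ordinary differential equations. Their initial values vanish by \eqref{flat}. In both cases we obtain
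\[
\boxed{L\circ\rho=0\quad\text{near }W=0.}
\]

\medskip\noindent\underline{Step 6 (the multiplier):}
Since $dL_{R_0}=-G$, the natural map $R\mapsto(\pi R,L(R))$ is a local diffeomorphism from $\cC$ to $\cW\times\cS$ at $R_0$. Write $E(R)=\tilde E(\pi R,L(R))$. Then $\tilde E$ is natural, and $\tilde E(W,0)=0$ by Step 5. Therefore $E=M\cdot L$ with
\[
M(R)=\int_0^1(\partial_2\tilde E)\big(\pi R,\,tL(R)\big)\,dt,
\]
where $\partial_2$ is the differential in the second argument. The map $M$ is natural, and $M(R_0)=-M_0$ is invertible. This is (iii). \hfill$\square$

\section{Proof of Step 3}

We complexify all spaces. For planes $\Pi_i=\operatorname{span}(\xi_i,\eps_i)\in\cG$, $i=1,\dots,k$, we put $F_i=\xi_i\wedge\eps_i$ and consider the two symmetric bilinear forms
\[
x=X(F_1^2,\dots,F_k^2),\qquad \ell=L_k(F_1^2,\dots,F_k^2).
\]
By (F3), the forms $x$ determine $X$. A change of basis in $\Pi_i$ multiplies $x$ and $\ell$ by the same factor. Let $U=\Pi_1+\dots+\Pi_k$.

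\medskip\noindent\underline{Step 3.1 (each derivative adds a plane to the kernel):}
For every $\xi\in\Pi_1$ we have $\xi\wedge F_1=0$, so $S=\xi\otimes F_1^2$ belongs to $\cW^1$. For this $S$, equation \eqref{frozen} reads
\[
\xi_a\,X(F_1^2,W,\dots,W)^{ab}=0\qquad\text{for all }W\in\cW .
\]
Polarizing in $W$ shows that $\Pi_1$ lies in the kernel of $x$. Since $X$ is symmetric, the same holds for every $\Pi_i$. Thus
\begin{equation}\label{kernel}
\boxed{x(U,\cdot)=0.}
\end{equation}

\medskip\noindent\underline{Step 3.2 (the span condition):}
Let $2\le m\le n/2$. Choose vectors $e_1,f_1,\dots,e_m,f_m$ with $\langle e_i,f_j\rangle=\delta_{ij}$ and all other products zero. The $m$ planes
\begin{equation}\label{witt}
\operatorname{span}(e_i,f_{i+1}),\qquad i\in\mathbb{Z}/m,
\end{equation}
are isotropic, and their sum is nondegenerate of dimension $2m$.

Suppose that $n\ge5$ and $2k\ge n$. Take these planes with $m=\lfloor n/2\rfloor$. If $n$ is odd, then $k>m$, and we add an isotropic plane which is not contained in their sum. This shows that $U=V$ for some point of $\cG^k$, and hence on a dense subset of this irreducible variety. By \eqref{kernel} and continuity, $x=0$ everywhere.

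Suppose that $n=4$. Whenever two of the planes lie in the same ruling, we have $x=0$: if they are distinct they span $V$, and otherwise we use continuity. For $k\ge3$ this covers all cases, and \eqref{bound} is proved. For $k=2$ only the restriction of $X$ to $\cW^+\otimes\cW^-$ is left. If $X$ is natural, this restriction vanishes by (F2), since $\dim\cS=10<25$.

So \eqref{class} holds whenever $2k\ge n$. From now on $X$ is natural, $k\ge2$ and $2k<n$. In particular $n\ge5$.

\medskip\noindent\underline{Step 3.3 (the symmetry fixes the form):}
By \eqref{witt}, the space $U$ is nondegenerate of dimension $2k$ on a dense Zariski open subset of $\cG^k$. At such a point, $x$ is a form on $U^\perp$ by \eqref{kernel}. The group $SO(U^\perp)$ fixes all $F_i$, so it fixes $x$. Hence $x$ is a multiple of $\eta|_{U^\perp}$. By \eqref{gram},
\[
\ell=\Gram(\xi_1,\eps_1,\dots,\xi_k,\eps_k)\,\eta|_{U^\perp}\ne0 .
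\]
By continuity, $x$ and $\ell$ are linearly dependent at every point of $\cG^k$. We obtain
\begin{equation}\label{ratio}
\boxed{x=\varphi\,\ell,\qquad\text{where $\varphi$ is a regular function on }\{\ell\ne0\}\subset\cG^k .}
\end{equation}
It remains to show that $\varphi$ is constant.

\medskip\noindent\underline{Step 3.4 (degree two):}
For $k=2$, both $\tr X$ and $\tr L_2$ are invariant bilinear forms on the irreducible module $\cW$. The second is nonzero, because $\tr\ell=(n-4)\Gram(\xi_1,\eps_1,\xi_2,\eps_2)$. By Schur's lemma they are proportional. Taking the trace of \eqref{ratio} shows that $\varphi$ is constant.

\medskip\noindent\underline{Step 3.5 (degree at least three):}
Fix $\Pi_2,\dots,\Pi_k$ such that their sum $U'$ is nondegenerate of dimension $d=2k-2\ge4$. By \eqref{witt} this is a dense open condition. Let $V'=(U')^\perp$, which has dimension $d'=n-d\ge3$. We decompose vectors as $v=v'+v''$ with $v'\in V'$ and $v''\in U'$. For $\Pi_1=\operatorname{span}(\xi,\eps)$, formula \eqref{gram} becomes
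\[
\ell(y,y)=\gamma\,\Gram(\xi',\eps',y'),
\]
with a constant $\gamma\ne0$. We claim that the planes $\Pi_1$ with $\ell=0$ have codimension at least two in $\cG$.

Suppose that $\xi',\eps'$ span a plane which is not isotropic. If this plane is nondegenerate, choose $y'$ non-null and orthogonal to it. If its radical is a line, choose $y'$ not orthogonal to that line. In both cases $\Gram(\xi',\eps',y')\ne0$. So $\ell=0$ is possible only if $\xi',\eps'$ are dependent or span an isotropic plane.

In a nondegenerate space of dimension $r$, the dependent pairs of vectors form a variety of dimension $r+1$. The independent pairs with a prescribed Gram matrix form one of dimension $2r-3$, because the Gram matrix is a submersion on independent pairs. Hence the pairs $(\xi',\eps')$ with $\ell=0$ have dimension at most
\[
\max(d'+1,\,2d'-3)\le2d'-2 .
\]
Since $\Pi_1$ is isotropic, each of them prescribes the Gram matrix of $(\xi'',\eps'')$. The latter pair then ranges over a set of dimension at most $\max(d+1,\,2d-3)=2d-3$. Altogether, the bases of isotropic planes with $\ell=0$ have dimension at most $2n-5$, whereas all bases of isotropic planes have dimension $2n-3$. This proves the claim.

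As a function of $\Pi_1$, therefore, $\varphi$ is regular outside a set of codimension two in the smooth irreducible projective variety $\cG$. By Hartogs' theorem it extends to $\cG$, and so it is constant. Thus the differential of $\varphi$ vanishes along the first factor of $\cG^k$, and by symmetry along every factor. Hence $\varphi$ is constant, and \eqref{class} follows. \hfill$\square$

\section{Proof of Theorem \ref{four}}

For $K\in\cS$ and $w\in\cC$, let $r_K(w)^{ab}=K_{cd}\,w^{acbd}$ be the Ricci contraction with respect to $K$. Then
\begin{equation}\label{ricci}
r_K((u\wedge v)^2)=K(v,v)\,u\otimes u-K(u,v)(u\otimes v+v\otimes u)+K(u,u)\,v\otimes v .
\end{equation}
Let $w\mapsto w^*$ be the double dual, given by $(F^2)^*=(*F)^2$. It is an equivariant automorphism of $\cC$ and preserves $\cW$. We complexify in the pointwise arguments.

\medskip\noindent\underline{Step A (the Helmholtz condition on shell):}
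For $R\in Z$ consider the polynomial
\[
f(\xi,\eps,y)=dE_R\big((\xi\wedge\eps)^2\big)(y,y),
\]
which has degree two in each argument. It is annihilated by $\xi\cdot\partial_\eps$; this expresses the symmetry under diffeomorphisms. It is also annihilated by $\xi\cdot\partial_y$; this is the hypothesis on the divergence, applied to $S=\xi\otimes(\xi\wedge\eps)^2$ by means of (F1).

The two operators are root vectors of the algebra $\mathfrak{sl}_3$ which acts on the three arguments, and $f$ has weight zero. In a finite dimensional $\mathfrak{sl}_2$-module, a highest weight vector of weight zero is invariant. So $\eps\cdot\partial_\xi$ and $y\cdot\partial_\xi$ annihilate $f$ too, and these four operators generate $\mathfrak{sl}_3$. By the first fundamental theorem of invariant theory \cite{Weyl}, $f$ is a quadratic form in $\xi\wedge\eps\wedge y$. In particular it is symmetric in $\eps$ and $y$, which is the leading Helmholtz condition of \cite{Tak,Daf}.

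In dimension four we can write $f=K(z,z)$ with $z=*(\xi\wedge\eps\wedge y)$ and a unique $K\in\cS$. If $*(\xi\wedge\eps)=u\wedge v$, then $z=\pm(\langle u,y\rangle v-\langle v,y\rangle u)$. Comparison with \eqref{ricci} gives
\begin{equation}\label{symbol}
\boxed{dE_R(w)=r_{K(R)}(w^*)\qquad\text{for all }R\in Z,\ w\in\cC.}
\end{equation}
Since $K(R)$ depends linearly on $dE_R$, it is smooth and natural on $Z$.

Its rank is at least three. Otherwise $K$ is a symmetrized product of two vectors $\alpha\ne0$ and $\beta$. Then $r_K(w)(\alpha,\alpha)=0$ for all $w$, which contradicts regularity.

\medskip\noindent\underline{Step B (second derivatives):}
Fix $R\in Z$. Let $T=(T_RZ)^*=\ker r_K$, and define $\kappa:T\to\cS$ by $\kappa(v^*)=dK_R(v)$. We differentiate \eqref{symbol} along $Z$ and use the symmetry of $d^2E$. Together with the naturality of $K$, this gives
\begin{equation}\label{second}
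\boxed{r_{\kappa(v)}(w)=r_{\kappa(w)}(v)\quad(v,w\in T),\qquad aK\in\kappa(T)\quad(a\in\so(V)).}
\end{equation}

\medskip\noindent\underline{Step C (rank four):}
If $K$ is nondegenerate, then $T$ is the space of Weyl tensors for the form $K$. By (F3) it is spanned by the tensors $w_\Pi=(u\wedge v)^2$, where $\Pi=\operatorname{span}(u,v)$ is isotropic for $K$. By \eqref{ricci}, for any $h\in\cS$ the tensor $r_h(w_\Pi)$ lies in $S^2\Pi$, and it vanishes only if $h|_\Pi=0$.

Let $\Pi\ne\Pi'$ belong to the same ruling. Then $S^2\Pi\cap S^2\Pi'=0$, so \eqref{second} gives $\kappa(w_\Pi)|_{\Pi'}=0$. The planes $\Pi'$ cover a dense subset of the null cone of $K$, so $\kappa(w_\Pi)$ is a multiple of $K$. By \eqref{second}, every $aK$ is then a multiple of $K$. Since $\so(V)$ is semisimple, $K$ is invariant, and hence $K$ is a multiple of $\eta$.

\medskip\noindent\underline{Step D (rank three):}
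Suppose that $K$ has rank three on a neighborhood of $R$ in $Z$. Choose a basis $e_0,\dots,e_3$ in which $K=\operatorname{diag}(0,1,1,1)$ at $R$, and let $i,j,k,l$ run from $1$ to $3$. Since $\det K$ vanishes near $R$, we have $\kappa(v)_{00}=0$ for all $v\in T$.

For $w\in T$, the equations $r_K(w)^{jk}=0$ give $w^{ijkl}=0$, as there is no Weyl tensor in dimension three. Write $w^{0ijk}=\sum_lb^{il}\epsilon_{ljk}$. The first Bianchi identity says that $b=b(w)$ is trace-free, and $r_K(w)^{0j}=0$ says that it is symmetric. All trace-free symmetric matrices occur.

Let $P(v)$ be the skew matrix with entries $P_{lk}=\sum_i\epsilon_{lki}\,\kappa(v)_{0i}$. Then
\[
r_{\kappa(v)}(w)^{jk}=\sum_i\kappa(v)_{0i}\,(w^{j0ki}+w^{jik0})=[P(v),b(w)]^{jk}.
\]
The trilinear form $\tr\big([P(v),b(w)]\,b(w')\big)$ is symmetric in $v,w$ by \eqref{second}, and it is skew in $w,w'$. So it vanishes. Thus $P(v)$ commutes with all trace-free symmetric matrices, which forces $P(v)=0$.

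We have shown that $\kappa(v)(e_0,\cdot)=0$ for all $v\in T$. By \eqref{second}, $K(ae_0,\cdot)=0$ for all $a\in\so(V)$. So the line through $e_0$ is invariant under $\so(V)$, which is impossible.

\medskip\noindent\underline{Step E (conclusion):}
By Step D the points of rank four are dense in $Z$. By Step C and continuity, $K$ is a nonzero multiple of $\eta$ everywhere. Then \eqref{symbol} gives $T_RZ=\cW$, so $G(R)$ is locally constant on $Z$. Since $aR$ is tangent to $Z$, we get $aG(R)=0$ for all $a$, and therefore $G(R)=-\Lambda\eta$. Finally, $Z$ and $\{G+\Lambda\eta=0\}$ have the same dimension. \hfill$\square$

\section{Open problems and conclusion}

Under the hypotheses of Theorem \ref{main}, the conservation law in Lovelock's theorem is a consequence of consistency, once the equations are recombined by a matrix. The restriction on the order cannot simply be dropped, as the following example shows. It is in the spirit of the equations obtained in bimetric gravity by expressing one metric through the curvature of the other \cite{HSS}.

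\begin{proposition}\label{example}
Let $n\ge4$. For a metric $g$ with scalar curvature $s>-1$, put $\phi=1+s$, and let $\tilde G^{ab}$ be the contravariant Einstein tensor of $\tilde g=\phi g$. The natural fourth order tensor $E^{ab}=\phi^{n/2+1}\tilde G^{ab}$ vanishes for flat metrics and satisfies
\begin{equation}\label{exid}
\nabla_aE^{ab}=\frac{\nabla^b\phi}{2\phi}\,\tr E .
\end{equation}
There is no invertible matrix $M$, depending smoothly on a finite jet of $g$ near the flat one, for which $M\cdot E$ is identically divergence-free.
\end{proposition}

The proof is in the Appendix. Three questions remain open.

The first concerns order three, which is the order of minimal massive gravity. For $n\ge4$, near a regular solution of constant curvature, our results show that the lowest order of a third way equation is three or four. We do not know which.

The second is whether Theorem \ref{four} extends to $n\ge5$. Step A still gives the Helmholtz condition on shell. However, the symbol is then a quadratic form on $\Lambda^3V$, and we have no substitute for the normal forms used in Steps C and D.

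The third is whether consistency can be weakened to the requirement that every $R\in Z$ near $R_0$ is the curvature of some local solution. This would require control of the overdetermined systems produced by the hidden constraints.

\section{Appendix}

\paragraph{Proof of Proposition \ref{example}.} For $\tilde g=e^{2u}g$ and a symmetric tensor $T$ we have
\[
\tilde\nabla_aT^{ab}=\nabla_aT^{ab}+(n+2)\,T^{ab}\nabla_au-(\nabla^bu)\tr T .
\]
With $e^{2u}=\phi$, the identity $\tilde\nabla_a\tilde G^{ab}=0$ becomes \eqref{exid}.

Let $g=\phi^{-1}\eta$, where $\phi$ depends on one non-null coordinate. The condition $1+s=\phi$ is a regular ordinary differential equation of second order. Solve it with $\phi(0)=1$ and $\phi'(0)=\delta\ne0$. Then $\tilde g=\eta$, so $E=0$. For small $\delta$, any given finite jet of $g$ is close to the flat one near the origin.

A variation $h$ of $g$ changes $\tilde g$ by $\phi h+\dot s(h)g$, where $\dot s$ is the linearized scalar curvature. Given $\tilde h$, put $h=\phi^{-1}\tilde h+fg$. This changes $\tilde g$ by $\tilde h$ provided that
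\[
\phi f-(n-1)\Delta f-sf=-\dot s(\phi^{-1}\tilde h),
\]
and this equation can be solved for $f$ to any finite order at a given point. So the $3$-jet of the variation of $\tilde g$ at that point is arbitrary. By (F1) and Proposition \ref{einstein}, the $1$-jet of the variation $e$ of $E$ is arbitrary, subject only to
\begin{equation}\label{exlin}
\nabla_ae^{ab}=\frac{\nabla^b\phi}{2\phi}\,\tr e .
\end{equation}

Suppose that $M\cdot E$ is identically divergence-free. Linearizing at $g$ gives $\nabla_a(Me)^{ab}=0$ for all these $1$-jets, at every point near the origin. Take $e=0$ and $\nabla e=\xi\otimes z\otimes z$ with $\xi\perp z$. Then $M(z\otimes z)$ annihilates $z^\perp$, so every $z\otimes z$ is an eigenvector of $M$. The eigenvalue depends continuously on $z\ne0$ and takes finitely many values. Hence $M$ is multiplication by a nowhere vanishing function $m$.

Now \eqref{exlin} gives
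\[
e^{ab}\nabla_am+m\,\frac{\nabla^b\phi}{2\phi}\,\tr e=0\qquad\text{for all }e\in\cS .
\]
Trace-free $e$ yield $\nabla m=0$, and then $m\nabla\phi=0$. This contradicts $\delta\ne0$. \hfill$\square$

\end{document}
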